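\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}
\newtheorem{question}[lem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\Sph}{\mathbf S}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\bb}{\mathbf b}
\newcommand{\K}{\mathrm k}
\newcommand{\Ric}{\mathsf{Ric}}
\newcommand{\PPL}{\mathsf{PPL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Qcal}{\mathcal Q}
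\newcommand{\Rcal}{\mathcal R}
\newcommand{\eps}{\varepsilon}

\title[Markowitz hyperbolic manifolds]{Markowitz hyperbolic manifolds and negative Ricci curvature in indefinite signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the existence problem for Markowitz hyperbolicity, the conformal analogue of Kobayashi hyperbolicity, on closed orientable manifolds: in dimension at least three, every such manifold with a metric of indefinite signature has a Markowitz hyperbolic one. This determines which of them are covered by a Gromov hyperbolic Lorentzian manifold. In dimension at least four, we prove a pseudo-Riemannian version of Lohkamp's theorem: on any manifold, every indefinite metric is a $C^0$ limit of metrics with negative definite Ricci tensor and complete Markowitz distance. In dimension three, Lohkamp's theorem has no Lorentzian analogue: a closed manifold whose Ricci curvature is negative in lightlike directions is aspherical, and its fundamental group has exponential growth. The proofs use high-frequency gravitational waves and dominated splittings of flows.
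\end{abstract}

\maketitle

\section{Introduction}

The Markowitz pseudodistance $\delta_g$ of a pseudo-Riemannian manifold $(M,g)$ is the conformal counterpart of the Kobayashi pseudodistance. It is built from chains of lightlike geodesics \cite{Ma}, and $g$ is called \emph{Markowitz hyperbolic} when $\delta_g$ is a distance \cite{Ch25}. Chalumeau \cite{Ch26} recently began the study of its Gromov hyperbolicity, for domains in Minkowski space $\R^{1,n}$. This article deals with the existence problem that underlies the theory.

\begin{question}\label{question}
Which closed manifolds carry a Markowitz hyperbolic metric? When can the Markowitz distance of the universal cover be Gromov hyperbolic?
\end{question}

In projective geometry, closed manifolds are a main source of Gromov hyperbolic examples: Benoist \cite{Be} proved that the Hilbert metric of a divisible convex domain is Gromov hyperbolic exactly when the domain is strictly convex. Minkowski space also contains many Gromov hyperbolic domains \cite{Ch26}.

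\begin{thm}[Chalumeau]\label{thm_chalumeau}
The Markowitz distance of a bounded, convex and causally convex domain of $\R^{1,n}$ is Gromov hyperbolic exactly when its two causal boundaries are stably acausal.
\end{thm}

However, none of these covers a closed manifold. By the work of Chalumeau and Galiay \cite{CG}, a bounded domain with a cocompact conformal group is conformally a diamond, whose Markowitz distance is bi-Lipschitz to $\R\times\Hyp^n$. Galiay \cite{Ga} has obtained similar obstructions in other flag manifolds. Even without Gromov hyperbolicity, closed examples are scarce. The conformally flat Lorentzian ones recorded in \cite{Ch25} are finitely covered by the product of a circle and a real hyperbolic manifold, and the same paper proves that Markowitz hyperbolicity is $C^2$-open on closed manifolds.

One sufficient condition on a closed manifold, in the spirit of \cite{Ma}, is that the Ricci curvature be negative in lightlike directions. In Riemannian geometry, negative Ricci curvature is unobstructed. This was shown by Gao and Yau \cite{GY} for closed $3$-manifolds, and in general by Lohkamp \cite{Lo94,Lo95}.

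\begin{thm}[Lohkamp]\label{thm_lohkamp}
Every manifold of dimension at least three carries a complete Riemannian metric of negative Ricci curvature. On a closed manifold, such metrics are $C^0$-dense.
\end{thm}

This produces further examples on products, such as $\Sph^1\times P$ with $\dim P\geq3$. Our aim is to treat arbitrary manifolds and signatures.

\subsection{Main results} Throughout, $m=p+q\geq3$ and $p,q\geq1$.

\begin{theorem}\label{thm_existence}
Let $M$ be a closed manifold of dimension $m$, orientable if $m=3$. If $M$ carries a metric of signature $(p,q)$, then it carries a Markowitz hyperbolic metric of signature $(p,q)$.
\end{theorem}

For instance, all tori and all odd-dimensional spheres of dimension at least three, and all closed orientable $3$-manifolds, have Markowitz hyperbolic Lorentzian metrics. We leave open the case of non-orientable $3$-manifolds. The second half of Question~\ref{question} has the following answer.

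\begin{corollary}\label{cor_gromov}
Let $M$ be as in the first sentence of Theorem~\ref{thm_existence}. Then $M$ has a Lorentzian metric for which the Markowitz pseudodistance of the universal cover is a Gromov hyperbolic distance if and only if $\chi(M)=0$ and $\pi_1(M)$ is a hyperbolic group.
\end{corollary}

In dimension at least four, Theorem~\ref{thm_existence} follows from an approximation theorem that requires no compactness.

\begin{theorem}\label{thm_ricci}
Let $(M,g)$ have signature $(p,q)$ and dimension $m\geq4$, and let $S$ be a continuous symmetric $2$-tensor on $M$. Every neighborhood of $g$ in the fine $C^0$ topology contains a smooth metric $g'$ such that $\Ric(g')-S$ is negative definite and $\delta_{g'}$ is a complete distance. If $p,q\geq2$, it also contains a smooth metric $g''$ such that $\Ric(g'')-S$ is positive definite.
\end{theorem}

\begin{rmk}
On a closed manifold, our approximations are bounded in $C^1$, so they converge in $C^{0,\alpha}$ for every $\alpha<1$. One cannot ask for $C^1$ convergence, since the Ricci tensors would then converge as distributions.
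\end{rmk}

\subsection{Comparison with the quasi-hyperbolic metric} The construction also prescribes the Markowitz distance up to a constant depending only on the dimension. Write $\bb$ for the flat metric of $\R^{1,n}$, $h$ for the Euclidean metric, and $\K_\Omega$ for the quasi-hyperbolic distance of a domain $\Omega$, defined by the metric $d_h(\cdot,\partial\Omega)^{-2}h$.

\begin{theorem}\label{thm_domains}
Let $n\geq3$. There is $C=C(n)$ such that, for every domain $\Omega\subsetneq\R^{1,n}$ and every $\eps>0$, some smooth Lorentzian metric $g$ on $\Omega$ satisfies
$$|g-\bb|\leq\eps\min\{1,d_h(\cdot,\partial\Omega)\}\qquad\text{and}\qquad C^{-1}\K_\Omega\leq\delta_g\leq C\,\K_\Omega.$$
In particular, $(\Omega,\delta_g)$ is Gromov hyperbolic whenever $\Omega$ is a uniform domain.
\end{theorem}

For the flat metric, such a comparison is proved in \cite{Ch26} when $\Omega$ is causally convex with stably acausal causal boundaries. Theorem~\ref{thm_domains} gives Gromov hyperbolicity for every bounded convex domain, including the diamond. The obstruction in Theorem~\ref{thm_chalumeau} thus disappears after an arbitrarily small change of the lightcones, vanishing at the boundary.

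\subsection{A necessary condition} Unlike Theorem~\ref{thm_lohkamp}, Theorem~\ref{thm_ricci} fails in dimension three, where there are topological obstructions.

\begin{theorem}\label{thm_aspherical}
Let $(M,g)$ be a closed Lorentzian $3$-manifold such that $\Ric(v,v)<0$ for every lightlike vector $v$. Then $M$ is aspherical and $\pi_1(M)$ has exponential growth.
\end{theorem}

Hence the $3$-sphere and the $3$-torus carry Markowitz hyperbolic metrics, but no metric satisfying this curvature condition. Markowitz hyperbolic metrics also fail to be $C^0$-dense in dimension three, see Proposition~\ref{prop_einstein}.

\subsection{Strategy} A gravitational wave of small amplitude and high frequency lowers the averaged Ricci tensor by the square of a lightlike covector. This backreaction was studied by Isaacson \cite{Is}, Choquet-Bruhat \cite{CB} and Burnett \cite{Bu}. Superpositions of waves, with correctors for their interactions, were used by Huneau--Luk \cite{HL} and Touati \cite{To} to construct vacuum spacetimes. There, the amplitudes must solve transport equations along globally defined lightlike foliations. To prove Theorems~\ref{thm_ricci} and~\ref{thm_domains}, we give up these equations and cut off the waves in small balls. The error is linear in the strength of the waves and the gain is quadratic, so strong waves can be patched together on any manifold.

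There are no gravitational waves in dimension three. We prove Theorem~\ref{thm_existence} in that case by placing thin lightcones around a projectively Anosov flow, after modifying the flow near finitely many periodic orbits.

For Theorem~\ref{thm_aspherical}, we show that the lightlike geodesic flow is partially hyperbolic, and we assemble its stable manifolds into a foliation of a contractible cover of $M$. The local step adapts an argument of Brin, Burago and Ivanov \cite{BBI,BI}. The growth estimate follows the argument of Margulis and Plante--Thurston for Anosov flows, see \cite{PT}.

\subsection{Organization of the paper} Section~\ref{sec_pseudo} expresses the pseudodistance through a linear differential equation. Theorems~\ref{thm_ricci} and~\ref{thm_domains} occupy Sections~\ref{sec_waves} and~\ref{sec_comparison}. Section~\ref{sec_domination} completes the proofs of Theorem~\ref{thm_existence} and Corollary~\ref{cor_gromov}, and Section~\ref{sec_aspherical} contains that of Theorem~\ref{thm_aspherical}. We end with examples.

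\section{The pseudodistance}\label{sec_pseudo}

\subsection{Conventions} Manifolds are connected, and lightlike vectors are nonzero. A \emph{Wick rotation} of $g$ is a Riemannian metric $h$ obtained by changing the sign of $g$ on a maximal negative definite subbundle. One always exists. Unless otherwise stated, norms and balls refer to $h$. The \emph{fine $C^0$ topology} has as basic neighborhoods the sets $\{g':|g'-g|<\eps\}$, where $\eps$ is a positive continuous function.

\subsection{Markowitz's pseudodistance} Along an affinely parametrized lightlike geodesic $\gamma$, consider the equation
\begin{equation}\label{eq_hill}
y''+\tfrac1{m-2}\Ric(\gamma',\gamma')\,y=0.
\end{equation}
A \emph{projective parameter} is a quotient $u$ of two independent solutions. Equivalently, its Schwarzian derivative is $\frac2{m-2}\Ric(\gamma',\gamma')$. Endow $I=(-1,1)$ with the metric $2|du|/(1-u^2)$, and let $\PPL(I,M)$ be the set of curves $\gamma\circ u^{-1}:I\to M$. Then $\delta_g$ is the largest pseudodistance for which all these curves are $1$-Lipschitz. It depends only on the conformal class of $g$, see \cite{Ma,Ch25}.

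\subsection{The infinitesimal functional} For a lightlike vector $v$, let $F_g(v)$ be the infimum of the norms of the vectors of $TI$ that are sent to $v$ by an element of $\PPL(I,M)$.

\begin{lem}\label{lem_F}
Let $\gamma$ be the maximal geodesic with $\gamma'(0)=v$. Let $P(v)$ be the set of $z\in\R$ such that the solution of \eqref{eq_hill} with $y(0)=1$ and $y'(0)=z$ is positive along all of $\gamma$. Then $P(v)$ is a compact interval, possibly empty, of length $F_g(v)$.
\end{lem}

\begin{proof}
Let $y_0,y_1$ be the solutions with initial data $(1,0)$ and $(0,1)$. The map $u=y_1/y_0$ is a local diffeomorphism to $\RP^1$ with $u(0)=0$ and $u'(0)=1$, and $z\in P(v)$ exactly when $u$ omits the value $-1/z$. So $P(v)$ is a compact interval. If it has at most one point, then every point of $\gamma$ lies in an arc projectively equivalent to $\R$, and both $F_g$ and $\delta_g$ vanish along $\gamma$. Otherwise write $P(v)=[z_-,z_+]$. The projective parameter $w=(1+z_+u)/(1+z_-u)$ identifies the domain of $\gamma$ with $\R_{>0}$, on which the metric of $I$ reads $|dw|/w$. Since homographies from $I$ into itself are $1$-Lipschitz, we get $F_g(v)=w'(0)/w(0)=z_+-z_-$.
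\end{proof}

In both cases, $\delta_g(\gamma(s),\gamma(t))\leq\int_s^tF_g(\gamma')$ for $s\leq t$. This recovers, in any signature, the fact \cite[Thm.~4.8]{Ma} that $\delta_g$ is the infimum of the $F_g$-lengths of piecewise lightlike geodesics.

\begin{lem}\label{lem_zigzag}
There are $\eps_1,C_1>0$, depending only on $m$, with the following property. Let $h$ be a Wick rotation of $g$, let $|g'-g|\leq\eps_1$, and let $k=f^2h$ with $f$ positive and continuous. If $a|v|_k\leq F_{g'}(v)\leq b|v|_k$ for all $g'$-lightlike $v$, then $a\,d_k\leq\delta_{g'}\leq C_1b\,d_k$.
\end{lem}

\begin{proof}
The first inequality follows by integration. If $\eps_1$ is small, each $T_xM$ has a basis of $g'$-lightlike unit vectors whose determinant is bounded below in terms of $m$. Extend them to local lightlike geodesic vector fields. By the inverse function theorem, following their flows in succession gives a chart centered at $x$. So every $y$ close to $x$ is joined to $x$ by a piecewise lightlike geodesic of $k$-length at most $C_1d_k(x,y)$. The second inequality follows, since $d_k$ is a length metric.
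\end{proof}

\subsection{The lightlike flow in dimension three}\label{sec_flow} Let $(M,g)$ be a closed Lorentzian $3$-manifold with a timelike vector field $T$. The lightlike vectors $L$ such that $g(L,T)=-1$ form a circle bundle $\pi:N\to M$. Lightlike geodesics, reparametrized so that their velocity lies in $N$, define a vector field $Y$ on $N$. Define functions $\kappa$ and $R$ on $N$ by $\nabla^g_LL=\kappa L$ and $R=\Ric(L,L)$. In this parametrization, Equation~\eqref{eq_hill} and the equation for $w=y'/y$ become
\begin{equation}\label{eq_riccati}
y''-\kappa y'+Ry=0,\qquad w'=-w^2+\kappa w-R.
\end{equation}
Since $L^\perp/\R L$ is a line, the first one is also the Jacobi equation for fields orthogonal to $L$, taken modulo $L$. For a function $w$ on $N$, put
$$\Rcal(w)=Yw+w^2-\kappa w+R.$$

\begin{lem}\label{lem_subsolution}
If $\Rcal(w)<0$ for some smooth function $w$ on $N$, then $F_g$ is bounded below by a positive constant on $N$. In particular, $g$ is Markowitz hyperbolic.
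\end{lem}

\begin{proof}
By compactness, $\Rcal(w\pm s)<0$ for some $s>0$. Consider a solution of the Riccati equation in \eqref{eq_riccati} with initial value in $[w(L)-s,w(L)+s]$. By comparison, it stays above $w-s$ in positive time and below $w+s$ in negative time. At a first positive zero of $y$, the ratio $y'/y$ would tend to $-\infty$, and at a first negative zero it would tend to $+\infty$. So $y$ never vanishes, and $F_g(L)\geq2s$ by Lemma~\ref{lem_F}.
\end{proof}

\section{High-frequency waves}\label{sec_waves}

In this section and the next, $m\geq4$, the metric $h$ is a Wick rotation of $g$, and $\nabla$ is the Levi-Civita connection of $h$. The following definition involves an integer $k_0$ and a small number $\eta>0$, which will be fixed in terms of $m$ only.

\begin{definition}
A \emph{scale} is a $\frac1{100}$-Lipschitz function $r:M\to\R_{>0}$ with the following property. For every $x$, normal coordinates for $h$ are defined on $B(x,20r(x))$, and after dividing them by $r(x)$, the tensors $r(x)^{-2}g$ and $r(x)^{-2}h$ are $\eta$-close in $C^{k_0}$ to their values at the origin.
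\end{definition}

The condition at $x$ holds as soon as $r(x)\leq r_0(x)$, for a function $r_0$ that is locally bounded away from zero. Then $\inf_y\big(r_0(y)+d_h(\cdot,y)/100\big)$ is a scale. Hence there are scales below any positive continuous function. The goal of this section is the following statement.

\begin{thm}\label{thm_waves}
There are $\eps_0,C>0$, depending only on $m$, with the following property. Let $r$ be a scale, and let $\eps:M\to(0,\eps_0]$ satisfy $\frac12\eps(x)\leq\eps(y)\leq2\eps(x)$ whenever $y\in B(x,2r(x))$. Then there is a smooth metric $g'$ such that
\begin{equation}\label{eq_waves}
|g'-g|\leq C\eps,\qquad|\nabla g'|\leq C/r,\qquad-Cr^{-2}h\leq\Ric(g')\leq-r^{-2}h.
\end{equation}
If $p,q\geq2$, there is also a metric satisfying \eqref{eq_waves} with $-\Ric(g')$ in place of $\Ric(g')$.
\end{thm}

\subsection{Plane waves} Suppose first that $g$ is a constant metric on $\R^m$. Define a linear operator $\Lcal$ and a quadratic operator $\Qcal$ by
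$$\Ric(g+s\psi)=s\Lcal\psi+s^2\Qcal(\psi)+O(s^3).$$
Traces and contractions are taken with respect to $g$. For a symmetric tensor $a$, write $\bar a=a-\frac12\tr(a)g$. If $a$ is constant and $\theta$ is an affine function with differential $\xi$, the usual formula for the linearized Ricci tensor gives
\begin{equation}\label{eq_symbol}
\Lcal(a\cos\theta)=\tfrac12\big(g(\xi,\xi)\,a-\xi\otimes\bar a\xi-\bar a\xi\otimes\xi\big)\cos\theta.
\end{equation}

A \emph{polarization} of a lightlike covector $\xi$ is a trace-free symmetric tensor $a$ whose kernel contains $\Pi^\perp$, for some nondegenerate plane $\Pi\subset\ker\xi$. In particular $a\xi=0$. Such planes exist because $m\geq4$. In an orthonormal basis of $\Pi$, the endomorphism $\operatorname{diag}(1,-1)$ defines a polarization with $\tr(a^2)=2$. If $p,q\geq2$, we may take $\Pi$ Lorentzian. The endomorphism $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ is then self-adjoint, and defines a polarization with $\tr(a^2)=-2$.

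Let $\theta_A$ be finitely many affine functions with lightlike differentials $\xi_A$, let $a_A$ be a polarization of $\xi_A$, and put
\begin{equation}\label{eq_psi}
\psi=\sum_Aa_A\cos\theta_A.
\end{equation}
Then $\Lcal\psi=0$ by \eqref{eq_symbol}. Since $\Qcal(\psi)$ consists of contractions of $\psi\,\partial^2\psi$ and $\partial\psi\,\partial\psi$, we have
$$\Qcal(\psi)=\sum_A\Qcal(a_A\cos\theta_A)+\sum_{A<B}\sum_\pm S^\pm_{AB}\cos(\theta_A\pm\theta_B),$$
where $S^\pm_{AB}$ is a universal tensorial expression, bilinear in $(a_A,a_B)$ and quadratic in $(\xi_A,\xi_B)$. Assuming that $g(\xi_A,\xi_B)\neq0$ for $A\neq B$, we define the corrector
\begin{equation}\label{eq_omega}
\omega=\sum_A\frac{3\tr(a_A^2)}{16(m-2)}\cos(2\theta_A)\,g-\sum_{A<B}\frac{S^+_{AB}\cos(\theta_A+\theta_B)-S^-_{AB}\cos(\theta_A-\theta_B)}{g(\xi_A,\xi_B)}.
\end{equation}

\begin{lem}\label{lem_corrector}
One has $\Lcal\omega+\Qcal(\psi)=-\frac18\sum_A\tr(a_A^2)\,\xi_A\otimes\xi_A$.
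\end{lem}

\begin{proof}
Consider a single wave. In suitable linear coordinates, $g+sa\cos\theta$ has the form $2\,d\theta\,dv+G_{ij}(\theta)dy^idy^j$. The Ricci tensor of such a metric is
$$-\Big(\tfrac12\tr(G^{-1}G')'+\tfrac14\tr\big((G^{-1}G')^2\big)\Big)d\theta^2.$$
Its term of order two in $s$ is
$$\Qcal(a\cos\theta)=\tr(a^2)\big(\tfrac14\sin^2\theta-\tfrac12\cos^2\theta\big)\xi\otimes\xi=-\tfrac18\tr(a^2)(1+3\cos2\theta)\,\xi\otimes\xi.$$
By \eqref{eq_symbol}, we have $\Lcal(\cos(2\theta)g)=2(m-2)\cos(2\theta)\,\xi\otimes\xi$. So the first sum in \eqref{eq_omega} cancels the oscillating part of these terms.

Next, let $\psi'=a_A\cos\theta_A+a_B\cos\theta_B$. Since $\Lcal\psi'=0$, the Einstein tensor of $g+s\psi'$ is $s^2\overline{\Qcal(\psi')}+O(s^3)$. By the contracted Bianchi identity, $\overline{\Qcal(\psi')}$ is divergence-free for $g$. The covectors $\xi_A,\xi_B$ are independent, so the frequencies $0,2\xi_A,2\xi_B,\xi_A\pm\xi_B$ are distinct up to sign. Therefore $\overline{S^\pm_{AB}}(\xi_A\pm\xi_B)=0$, and \eqref{eq_symbol} gives
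$$\Lcal\big(S^\pm_{AB}\cos(\theta_A\pm\theta_B)\big)=\pm g(\xi_A,\xi_B)\,S^\pm_{AB}\cos(\theta_A\pm\theta_B).$$
So the second sum in \eqref{eq_omega} cancels the interactions.
\end{proof}

\subsection{Choosing the phases} We return to $(M,g)$ and fix a scale $r$. Choose a maximal family of points $x_i$ such that the balls $B(x_i,r_i/3)$ are disjoint, where $r_i=r(x_i)$. Since $r$ is $\frac1{100}$-Lipschitz, the balls $B(x_i,r_i)$ cover $M$. Put $B_i=B(x_i,2r_i)$. If $B_i$ meets $B_j$, then $r_i/r_j\leq1.05$ and $B_i\subset B(x_j,10r_j)$. By a volume count, each $B_i$ meets a number of other balls $B_j$ bounded in terms of $m$. In particular, the family is countable and locally finite. Below, $A$ denotes a pair $(i,\alpha)$ with $1\leq\alpha\leq m$.

\begin{lem}\label{lem_phases}
There are $k_0$, $\eta$ and $c>0$, depending only on $m$, for which one can find smooth functions $u_A$ and tensors $e_A$ on $B_i$ with the following properties.
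\begin{enumerate}
\item The covector $du_A$ is lightlike, and $e_A$ is a polarization of it with $\tr(e_A^2)=2$.
\item One has $|du_A|,|e_A|\leq2$, and $|\nabla^ldu_A|+|\nabla^le_A|+|\nabla^lg|\leq r_i^{-l}$ for $l=1,2$.
\item One has $\sum_\alpha du_{(i,\alpha)}^2\geq c\,h$ on $B_i$.
\item If $A\neq B$, then $|g(du_A,du_B)|\geq c$ wherever both functions are defined.
\end{enumerate}
If $p,q\geq2$, one may require $\tr(e_A^2)=-2$ instead.
\end{lem}

\begin{proof}
Let $\xi$ be a lightlike unit covector at $x_i$, seen as a linear function in the rescaled normal chart. Solve the equation $g(du,du)=0$ by the method of characteristics, with $du=\xi$ at the origin and $u=\xi$ on the hyperplane that is Euclidean-orthogonal to the $g$-dual vector of $\xi$. This problem is noncharacteristic, and its solution for a constant metric is $\xi$ itself. Given $\sigma>0$, for suitable $k_0$ and $\eta$, the solution is thus defined on the ball of radius $10$ and is $\sigma$-close to $\xi$ in $C^4$. At the origin, $\ker\xi$ contains two vectors that are orthonormal for both $g$ and $h$, and of opposite types if we wish when $p,q\geq2$. Projecting these constant fields to $\ker du$ and orthonormalizing for $g$, we get a field of polarizations. After scaling back, (1) and (2) hold on $B(x_i,10r_i)$, with $O(\sigma)r_i^{-l}$ in place of $r_i^{-l}$.

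The lightcone of $\R^{p,q}$ is not contained in a finite union of hyperplanes. So, given finitely many nonzero covectors, there is a basis of lightlike unit covectors whose products with each other and with the given ones are nonzero. Suppose that the number of given covectors is bounded and that their norms lie in $[\frac12,2]$. By compactness, there is then a uniform $c>0$ such that the products can be taken at least $2c$ in absolute value, with the sum of the squares of the basis at least $2c\,h$.

Treat the indices $i$ one after another. At $x_i$, choose such a basis relative to the differentials of the functions already attached to balls meeting $B_i$, and apply the first paragraph to its elements. The quantities in (3) and (4) vary by $O(\sigma)$ on $B_i$, so it suffices to take $\sigma$ small with respect to $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_waves}]
Let $\chi_i:M\to[0,1]$ be smooth, supported in $B_i$ and equal to $1$ on $B(x_i,r_i)$, with $|\nabla^l\chi_i|=O(r_i^{-l})$ for $l=1,2$. Let $\Lambda\geq1$ be a constant to be chosen. For $A=(i,\alpha)$, put
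$$a_A=\eps(x_i)\,\chi_i\,e_A,\qquad\theta_A=\frac{\Lambda}{\eps(x_i)\,r_i}\,u_A,\qquad\xi_A=d\theta_A.$$
Formulas \eqref{eq_psi} and \eqref{eq_omega}, applied in each tangent space, define smooth tensors $\psi$ and $\omega$ on $M$. Let $g'=g+\psi+\omega$.

Fix $x\in M$ and write $\eps=\eps(x)$. Multiplying $g,h,g'$ by a common constant does not change Ricci tensors, so we may choose the unit of length in such a way that $r(x)=\Lambda$. We compute at $x$ in normal coordinates, with implied constants depending only on $m$. Boundedly many indices $A$ contribute. By Lemma~\ref{lem_phases}, the tensors $g$, $\eps^{-1}a_A$ and $\eps\xi_A$ are $O(1)$, and their first and second derivatives are $O(\Lambda^{-1})$. By property (4), the same holds for $\eps^{-2}$ times the coefficient of each cosine in \eqref{eq_omega}.

Let $\hat g=g(x)+\hat\psi+\hat\omega$ be obtained from $g'$ by freezing $g$ and all coefficients at $x$, and replacing each $\theta_A$ with its affine Taylor polynomial. The previous bounds show that, at $x$,
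$$g'=\hat g,\qquad\partial g'=\partial\hat g+O(\Lambda^{-1}),\qquad\partial^2g'=\partial^2\hat g+O(\Lambda^{-1}).$$
Moreover $\partial^l\hat\psi=O(\eps^{1-l})$ and $\partial^l\hat\omega=O(\eps^{2-l})$ for $l=0,1,2$. The Ricci tensor is the sum of a term linear in the second derivatives of the metric and a term quadratic in its first derivatives, with coefficients depending smoothly on the metric. Therefore, at $x$,
$$\Ric(g')=\Ric(\hat g)+O(\Lambda^{-1})=\Lcal\hat\psi+\Lcal\hat\omega+\Qcal(\hat\psi)+O(\eps+\Lambda^{-1}).$$
We apply Lemma~\ref{lem_corrector} and return to the original unit of length. This gives $|g'-g|=O(\eps)$, $|\nabla g'|=O(\Lambda/r)$ and
$$\Ric(g')=\frac{\Lambda^2}{r^2}\Big(-\frac14\sum_{i,\alpha}\frac{r^2}{r_i^2}\,\chi_i^2\,du_{(i,\alpha)}^2+O(\eps+\Lambda^{-1})\Big).$$
Some $\chi_i$ equals $1$ at $x$, so by property (3) the sum lies between two positive multiples of $h$ that depend only on $m$. It remains to fix $\Lambda$ large and $\eps_0$ small in terms of $m$. Polarizations with $\tr(e_A^2)=-2$ change the sign of the main term, which proves the last assertion.
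\end{proof}

\section{Comparison with the quasi-hyperbolic metric}\label{sec_comparison}

For a scale $r$, the metric $k=r^{-2}h$ is complete, since its closed balls of some fixed radius are compact. We decrease $\eps_0$ so that $C\eps_0\leq\min\{\eps_1,\frac12\}$.

\begin{prop}\label{prop_comparison}
If $g'$ satisfies \eqref{eq_waves}, then $F_{g'}$ is comparable to $|\cdot|_k$ and $\delta_{g'}$ is bi-Lipschitz to $d_k$, with constants depending only on $m$.
\end{prop}

\begin{proof}
Let $\gamma$ be a maximal lightlike geodesic of $g'$ with $|\gamma'(0)|_k=1$. The Levi-Civita connections of $g'$ and $h$ differ by a tensor of norm $O(1/r)$. So $\gamma$ is defined, with $\frac12\leq|\gamma'|_k\leq2$, on an interval $[-s_0,s_0]$ depending only on $m$. Equation~\eqref{eq_hill} reads $y''=Vy$, where $V>0$ along all of $\gamma$, and $0<c_0\leq V\leq C_0$ on $[-s_0,s_0]$ for constants depending only on $m$. Let $y(0)=1$ and $y'(0)=z$. The function $y$ is convex as long as it is positive.

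If $|z|\leq\min\{1/(2s_0),c_0s_0/4\}$, then $y\geq\frac12$ on $[-s_0,s_0]$, hence $y'(s_0)>0>y'(-s_0)$. By convexity, $y$ is positive everywhere. On the other hand, if $|z|>\sqrt{C_0}\coth(\sqrt{C_0}s_0)$, then $y$ vanishes in $[-s_0,s_0]$ by Sturm comparison. We conclude with Lemmas~\ref{lem_F} and~\ref{lem_zigzag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_ricci}]
Choose a positive continuous function $\eps\leq\eps_0$ such that the given neighborhood contains all metrics with $|g'-g|\leq C\eps$. Then choose a scale $r$ so small that $\eps$ satisfies the hypothesis of Theorem~\ref{thm_waves} and $-r^{-2}h<S<r^{-2}h$. Apply Theorem~\ref{thm_waves} and Proposition~\ref{prop_comparison}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_domains}]
The function $r=d_h(\cdot,\partial\Omega)/100$ is a scale on $(\Omega,\bb)$, and small multiples of $\min\{1,d_h(\cdot,\partial\Omega)\}$ satisfy the hypothesis of Theorem~\ref{thm_waves}. Here $d_k=100\,\K_\Omega$, so Proposition~\ref{prop_comparison} gives the comparison. The quasi-hyperbolic distance of a uniform domain is Gromov hyperbolic \cite{BHK}, and this property is a bi-Lipschitz invariant of proper length spaces.
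\end{proof}

\section{Domination implies Markowitz hyperbolicity}\label{sec_domination}

This section treats the three-dimensional case of Theorem~\ref{thm_existence}.

\subsection{Dominated splittings} Let $\phi_t$ be the flow of a smooth vector field $X$ on a closed manifold. We consider quotients of continuous invariant subbundles of the tangent bundle. If $E$ is such a bundle of rank one, its \emph{rate} is the continuous function $\ell_E=\frac d{dt}\big|_{t=0}\ln\|d\phi_t|_E\|$. Its \emph{exponent} for an invariant probability measure $\mu$ is $\int\ell_E\,d\mu$, which does not depend on the norm. We say that $E_1$ \emph{dominates} $E_2$ if $\|d\phi_t|_{E_2}\|\leq Ce^{-\tau t}\|d\phi_t|_{E_1}\|$ at every point and for all $t\geq0$, for some $C,\tau>0$. We recall two standard facts.

\begin{fact}\label{fact_flows}
\begin{enumerate}
\item If a continuous function $f$ has positive integral for every invariant probability measure, then $f+Xb>0$ for some continuous function $b$ such that $Xb$ is continuous.
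\item Let $E$ be a continuous invariant line subbundle of a bundle $Q$ of rank two. Assume that the exponent of $E$ is always smaller than that of $Q/E$, or always larger. Then $E$ has a continuous invariant complement, and the line with the larger exponents dominates the other.
\end{enumerate}
\end{fact}

\begin{proof}
The average $\frac1t\int_0^tf\circ\phi_s\,ds$ is positive for large $t$, since otherwise a limit of orbit averages would contradict the assumption. It equals $f+Xb$ for $b=\frac1t\int_0^t(t-s)f\circ\phi_s\,ds$. This proves (1), and shows in (2) that one of $E$ and $Q/E$ dominates the other. The continuous complements of $E$ form an affine space over the sections of $\operatorname{Hom}(Q/E,E)$. The flow contracts this space in one time direction, so it has a fixed point.
\end{proof}

From now on, $M$ is a closed $3$-manifold. A nonvanishing vector field $X$ is \emph{projectively Anosov} if $TM/\R X$ has a continuous invariant splitting $E_1\oplus E_2$ such that $E_1$ dominates $E_2$. This condition is $C^1$-open. We write $\ell_i$ and $\lambda_i(\mu)$ for the rates and exponents of $E_i$.

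\begin{thm}[{\cite{ADN,ET,Mi}}]\label{thm_pA}
Every closed orientable $3$-manifold carries a smooth projectively Anosov vector field.
\end{thm}

Indeed, such a manifold has two transverse oriented contact structures of opposite signs, see Asaoka--Dufraine--Noda \cite{ADN}. By Mitsumatsu \cite{Mi} and Eliashberg--Thurston \cite{ET}, a vector field directing their intersection is projectively Anosov. We need more than the inequality $\lambda_1>\lambda_2$.

\begin{prop}\label{prop_strong}
If $M$ has a projectively Anosov vector field, then it has one such that
\begin{equation}\label{eq_strong}
2\lambda_1(\mu)>\lambda_2(\mu)\quad\text{and}\quad\lambda_1(\mu)>2\lambda_2(\mu)
\end{equation}
for every invariant probability measure $\mu$.
\end{prop}

\begin{proof}
It suffices to consider ergodic measures. By domination, $\lambda_1-\lambda_2\geq\tau>0$. Call $\mu$ \emph{bad} if $2\lambda_1\leq\lambda_2$. In that case $\lambda_1\leq\lambda_2-\lambda_1\leq-\tau$.

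\emph{Step 1: the bad measures are carried by finitely many attracting periodic orbits.} This is an argument of Pliss \cite{Pl}. Along the orbit of a recurrent point that is generic for a bad measure $\mu$, the function $\int_0^t\ell_1+\tau t/2$ tends to $-\infty$. Let $x_\mu$ be a point of the forward orbit where it is maximal. By domination, the norm of $d\phi_t$ on $T_{x_\mu}M/\R X$ is at most $Ce^{-\tau t/2}$ for all $t\geq0$, with $C$ independent of $\mu$. Hence the holonomy maps along this orbit contract exponentially a transverse disc of uniform radius. By recurrence, one of them is a contraction of the disc into itself, so $\mu$ is carried by an attracting periodic orbit. Its basin contains a ball of uniform radius, and distinct basins are disjoint. So there are finitely many bad measures.

\emph{Step 2: modification near a bad orbit $\gamma$.} Choose coordinates $(t,x,y)$ near $\gamma$ adapted to $E_1\oplus E_2$, where $t$ is periodic and $x,y$ may change sign after one period. After a time change near $\gamma$, we can arrange that
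$$X=\partial_t+\lambda_1x\,\partial_x+\lambda_2y\,\partial_y+O(x^2+y^2),$$
where $\lambda_2<\lambda_1<0$ are the exponents of $\gamma$. Fix a tube in which $x^2+y^2$ decreases strictly outside $\gamma$. Our modifications take place in this tube and preserve this property. They therefore change neither the set of ergodic measures nor the exponents of those not carried by $\gamma$.

After a $C^1$-small perturbation, the error term vanishes in a thinner tube. There $E_2=\R\partial_y$, as this is the only direction with forward exponent $\lambda_2$. Replace $X$ with
$$X-\beta(x^2+y^2)\,y\,\partial_y,$$
where $\beta\geq0$ is a smooth function supported near $0$ such that $\lambda_2-\beta(0)<2\lambda_1$. In the tube, identify $TM/\R X$ with the tangent planes of the discs $\{t=\mathrm{const}\}$. The new flow preserves $\R\partial_y$, so $E_2$ is still invariant on all of $M$. The only exponent that has changed is that of $E_2$ on $\gamma$, which is now $\lambda_2-\beta(0)$. By Fact~\ref{fact_flows}(2), the new field is projectively Anosov, and $\gamma$ is no longer bad.

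After finitely many modifications, the first inequality in \eqref{eq_strong} holds. The second one is the first one for $-X$. Applying the same procedure to $-X$ only increases $\lambda_1$ on finitely many repelling orbits, so it preserves the first inequality.
\end{proof}

\subsection{Thin lightcones}\label{sec_thin} Let $X$ be a nonvanishing vector field, let $\alpha$ be a $1$-form with $\alpha(X)=1$, and let $\sigma$ be a smooth Euclidean metric on $TM/\R X$. For $\eps>0$, put
$$g_\eps=-\alpha^2+\eps^{-2}\sigma.$$
We use Section~\ref{sec_flow} with $T=X$. Writing $L=X+\eps\nu$ identifies $N$ with the $\sigma$-unit circle bundle of $\ker\alpha$, independently of $\eps$. If $(f_1,f_2)$ is a local $\sigma$-orthonormal frame of $\ker\alpha$, the structure functions of the $g_\eps$-orthonormal frame $(X,\eps f_1,\eps f_2)$ are polynomial in $\eps$. Hence $Y_\eps$, $\kappa_\eps$, $R_\eps$ and the operator $\Rcal_\eps$ extend smoothly to $\eps=0$.

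To compute the limit, take coordinates $(t,x^1,x^2)$ in which $X=\partial_t$, and dilate the last two by $1/\eps$ about an orbit. Then $g_\eps$ converges smoothly to
\begin{equation}\label{eq_model}
-dt^2+\sigma_{ij}(t)\,dx^idx^j.
\end{equation}
Along a lightlike geodesic of this metric, the spatial momentum $\xi=\xi_1dx^1+\xi_2dx^2$ is constant, and the derivative of $t$ with respect to the affine parameter is $|\xi|=|\xi|_\sigma$. Thus $Y_0$ generates the action of the flow on the rays of covectors $\xi$ that annihilate $X$, and $\kappa_0=-(\ln|\xi|)'$, where the prime denotes $d/dt$. The Killing field $\xi_2\partial_1-\xi_1\partial_2$ is a Jacobi field orthogonal to the geodesic. Its norm is $J|\xi|$, where $J=\sqrt{\det\sigma_{ij}}$. So $w_0=(\ln J|\xi|)'$ is a smooth function on $N$ such that
\begin{equation}\label{eq_w0}
\Rcal_0(w_0)=0,\qquad2w_0-\kappa_0=\big(\ln J^2|\xi|^3\big)'.
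\end{equation}

\begin{prop}\label{prop_thin}
If $X$ is projectively Anosov and satisfies \eqref{eq_strong}, then $g_\eps$ is Markowitz hyperbolic for all small $\eps>0$.
\end{prop}

\begin{proof}
The function $\ell=(\ln J)'$ on $M$ is the rate of the determinant of $TM/\R X$, so its exponents are $\lambda_1+\lambda_2$. The integrals of $2\ell-3\ell_1$ and $2\ell-3\ell_2$ are thus $2\lambda_2-\lambda_1<0$ and $2\lambda_1-\lambda_2>0$. By Fact~\ref{fact_flows}(1), there are functions $b_1,b_2$ such that the functions $c_i=2\ell-3\ell_i+Xb_i$ satisfy $c_1<0<c_2$. Let $\pm v_i$ be the unit vectors of $E_i$, and define on $N$
$$z_i=e^{b_i}\frac{|\xi(v_i)|^3}{|\xi|^3},\qquad z=z_1-z_2.$$
The functions $z_1,z_2\geq0$ have no common zero. Since $\xi(v_i)'=-\ell_i\,\xi(v_i)$, Equation~\eqref{eq_w0} gives
$$Y_0z+(2w_0-\kappa_0)z=c_1z_1-c_2z_2<0.$$
Both $z$ and $Y_0z$ are continuous. By mollifying in flow boxes of $Y_0$ and using a partition of unity, we can replace $z$ with a smooth function for which the left-hand side is still negative. Then
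$$\Rcal_0(w_0+sz)=s\big(Y_0z+(2w_0-\kappa_0)z\big)+s^2z^2$$
is negative for some small $s>0$. By compactness, $\Rcal_\eps(w_0+sz)<0$ for small $\eps$, and Lemma~\ref{lem_subsolution} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_existence}]
For $m\geq4$, use Theorem~\ref{thm_ricci}. For $m=3$, combine Theorem~\ref{thm_pA} with Propositions~\ref{prop_strong} and~\ref{prop_thin}. This covers both signatures, because $\delta_{-g}=\delta_g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_gromov}]
A closed manifold has a Lorentzian metric exactly when $\chi(M)=0$. For the metrics constructed above, $F_g$ is bounded below by a Riemannian norm. This bound lifts to the universal cover, which is therefore Markowitz hyperbolic. Finally, whenever the Markowitz pseudodistance of the universal cover is a distance, it is a length metric inducing the usual topology \cite[Thm.~A]{Ch25}. By the \v Svarc--Milnor lemma, it is then quasi-isometric to $\pi_1(M)$.
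\end{proof}

\section{Negative curvature implies asphericity}\label{sec_aspherical}

Let $(M,g)$ be as in Theorem~\ref{thm_aspherical}. Passing to a finite cover, we assume that $M$ is oriented and has a timelike vector field $T$. We keep the notation of Section~\ref{sec_flow}, and write $\phi_t$ for the flow of $Y$ on $N$.

\subsection{Partial hyperbolicity} Let $E\subset TN$ be the kernel of the form $g(L,d\pi(\cdot))$. It contains $Y$ and the direction of the fibers.

\begin{lem}\label{lem_splitting}
There is a continuous invariant splitting into lines $TN/\R Y=E^s\oplus E^c\oplus E^u$, where $E^s$ is uniformly contracted, $E^c$ dominates $E^s$, and $E^u$ dominates $E^c$. Moreover:
\begin{enumerate}
\item one has $E/\R Y=E^s\oplus E^u$, and the preimage $H\subset TN$ of $E^s\oplus E^c$ is transverse to the fibers of $\pi$;
\item the line $E^s$ is spanned by a continuous vector field $Z$ on $N$ that generates a continuous flow $\psi_r$, whose orbits are permuted by $\phi_t$;
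\item the vectors $d\pi(Y)$ and $d\pi(Z)$ span $L^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
A vector of $TN$ defines a variation through lightlike geodesics, hence a Jacobi field modulo $L$, whose product with the affine velocity is constant. So $E$ is invariant, and the rate of $TN/E$ is $\kappa$. The component $y$ of the Jacobi field in the oriented line $L^\perp/\R L$, together with $y'$, trivializes $E/\R Y$. In these coordinates, the flow is given by \eqref{eq_riccati}, and the fiber direction is $\{y=0\}$.

Since $R<0$ and $N$ is compact, there are constants $0<a<b$ such that $-w^2+\kappa w-R$ is positive for $|w|\leq a$ and negative for $|w|\geq b$. The cone of slopes $[a,b]$ is thus strictly forward invariant, and the cone of slopes $[-b,-a]$ is strictly backward invariant. They contain continuous invariant lines $E^u$ and $E^s$, whose slopes $w_u\geq a$ and $w_s\leq-a$ are also their rates for the norm $|y|$. Subtracting the two Riccati equations gives
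$$\kappa=w_s+w_u+Y\ln(w_u-w_s).$$
So, for a suitable norm, the rate of $TN/E$ is $w_s+w_u$, which lies in $[w_s+a,w_u-a]$. Fact~\ref{fact_flows}(2) provides an invariant complement of $E^u$ in $(TN/\R Y)/E^s$, which defines $H$. It then provides an invariant complement $E^c$ of $E^s$ in $H/\R Y$. Since $(H\cap E)/\R Y=E^s$ and $y\neq0$ on $E^s$, we get (1).

Apply Fact~\ref{fact_flows}(2) once more, to the line $\R Y$ in the preimage of $E^s$. We get an invariant line in $TN$, spanned by a field $Z$ with $y=1$, which satisfies (3). This line is uniformly contracted. The preimage of $E^c\oplus E^u$ is an invariant complement that dominates it, since the flow is triangular there, with diagonal rates $0$, $w_s+w_u$ and $w_u$, all at least $w_s+a$. By the strong stable manifold theorem \cite{HPS}, such a line field is uniquely integrable. This gives (2).
\end{proof}

\subsection{Sheets} A \emph{sheet} is a connected Hausdorff $3$-manifold $W$ with a $C^1$ immersion $j:W\to N$ tangent to $H$. Then $\pi\circ j$ is a local diffeomorphism, so $T$ and $h$ lift to $W$. The fields $Y$ and $Z$ lift as well, and have unique integral curves. Let $T^H$ be the continuous vector field on $N$ that is tangent to $H$ and projects to $T$. It has integral curves by Peano's theorem, although they may not be unique.

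\begin{lem}\label{lem_sheet}
Let $c:U\to N$ be an integral curve of $T^H$ defined on an open interval. Then $W_c=U\times\R^2$, with the map $j(s,t,r)=\phi_t\psi_r(c(s))$, is a sheet for a suitable differentiable structure.
\end{lem}

\begin{proof}
Take two sequences $(s_k,t_k,r_k)\neq(s'_k,t'_k,r'_k)$ with a common limit, and let $z_k,z'_k$ be their images. We claim that $z_k\neq z'_k$ for large $k$, and that in a chart, every limit direction of the chords $z'_k-z_k$ lies in $H$. This proves the lemma. Indeed, since $H$ is transverse to the fibers, $\pi\circ j$ is then locally injective, hence a local homeomorphism by invariance of domain. Locally, $j$ is thus a section of $\pi$ whose graph is everywhere tangent to $H$.

The claim is clear when $s_k=s'_k$, because the maps $(t,r)\mapsto\phi_t\psi_r(z)$ are immersions tangent to $H$ that depend continuously on $z$ in the $C^1$ topology. Assume that it fails for a sequence with $s_k\neq s'_k$.

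Choose a Euclidean structure on $TN/\R Y$ making the splitting orthogonal. For $z\in N$, let $D_z$ be the disc of a fixed small radius normal to $Y$ at $z$ for a Riemannian metric, identified with a subset of $T_zN/\R Y$ by the exponential map. A \emph{hook} is a path in $D_z$ that starts at $z$ and consists of three arcs, such that:
\begin{itemize}
\item the first and last arcs are tangent to $E^s$, with total length $\alpha\geq0$;
\item the middle arc has length $\beta>0$, is tangent to $E^s\oplus E^c$, and makes an angle at most $10^{-3}$ with $E^c$;
\item the endpoint is a vector $\zeta$ that is zero or makes an angle at most $10^{-1}$ with $E^u(z)$.
\end{itemize}
If a hook is short enough, each arc makes an angle at most $10^{-2}$ with the corresponding line at $z$. Projecting to $E^u(z)$ and $E^c(z)$, we get
$$0.99\,|\zeta|\leq0.01(\alpha+\beta),\qquad0.99\,\beta\leq0.1\,|\zeta|+0.01\,\alpha,$$
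and therefore $\beta\leq\alpha$. Now fix a large time $t_0$. By Lemma~\ref{lem_splitting} and uniform continuity, the holonomy from $D_z$ to $D_{\phi_{t_0}(z)}$ sends every sufficiently short hook to a hook, divides $\alpha$ by at least $2$, and multiplies $\beta/\alpha$ by at least $2$. The image again satisfies $\beta\leq\alpha$, so it is no longer than the original. Iterating gives a contradiction. Hence the lengths of hooks are bounded below.

On the other hand, $z_k$ is joined to $z'_k$ by two arcs tangent to $Z$, of bounded length, with an arc of $\phi_{t_k}\circ c$ and a flow segment between them, whose lengths tend to zero. Since $g(T,L)\neq0$, the velocity of $c$ has a nonzero component in $E^c$. Apply $\phi_t$ for a large $t$, then take $k$ large and project along the flow to $D_{\phi_t(z_k)}$. The outer arcs become short, and the middle arc becomes almost tangent to $E^c$. The chord is zero or becomes almost parallel to $E^u$, since its limit direction is not in $H$. We obtain arbitrarily short hooks, which is impossible.
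\end{proof}

If $Y$ and $Z$ are complete on a sheet $W$, we still write $\phi$ and $\psi$ for their flows. Since $\phi$ permutes the orbits of $\psi$, the sets $\{\phi_t\psi_r(z):(t,r)\in\R^2\}$ form a partition of $W$. We call them \emph{leaves}. They are transverse to $T$ by Lemma~\ref{lem_splitting}(3).

\begin{definition}
A sheet $W$ is \emph{planar} if:
\begin{enumerate}
\item[(a)] $W$ is contractible;
\item[(b)] $Y$ and $Z$ are complete, and $(t,r)\mapsto\phi_t\psi_r(z)$ is injective for every $z\in W$;
\item[(c)] no orbit of $T$ meets a leaf at two distinct times.
\end{enumerate}
\end{definition}

The sheet $W_c$ is planar, with leaves $\{s\}\times\R^2$. To see (c), note that each leaf separates $W_c$, and that $T$ crosses it towards increasing $s$ at $(s,0,0)$, hence everywhere.

\begin{lem}\label{lem_extension}
If $T$ is not complete on a planar sheet $W$, then $W$ is a proper open subset of a planar sheet.
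\end{lem}

\begin{proof}
Let $c:(-\eps,0)\to W$ be an orbit of $T$ that leaves every compact set as $s\to0$. The case of past incompleteness is symmetric. As $N$ is compact, $j\circ c$ extends to an integral curve $\hat c:(-\eps,\eps)\to N$ of $T^H$. By (b) and (c), the map
$$\Theta:(-\eps,0)\times\R^2\to W,\qquad\Theta(s,t,r)=\phi_t\psi_r(c(s)),$$
is injective. So it identifies an open subset of $W_{\hat c}$ with an open subset of $W$, compatibly with the maps to $N$. Let $W'$ be obtained by gluing $W$ and $W_{\hat c}$ along $\Theta$.

The space $W'$ is Hausdorff. Otherwise some sequence $\Theta(s_k,t_k,r_k)$, with $s_k\to0$ and $(t_k,r_k)$ convergent, would converge in $W$. Applying $\psi_{-r_k}\phi_{-t_k}$, we would find that $c(s_k)$ converges.

Thus $W'$ is a sheet, and it satisfies (b). It deformation retracts onto $W\cup(\{0\}\times\R^2)$, which is a manifold with boundary whose interior is $W$. This gives (a). An orbit of $T$ that meets $W'\setminus W=[0,\eps)\times\R^2$ stays there afterwards, with $s$ strictly increasing. So (c) for $W'$ follows from (c) for $W$.
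\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_aspherical}]
We first show that $T$ is complete on some planar sheet. A countable increasing union of planar sheets is planar. If the assertion were false, Lemma~\ref{lem_extension} would thus give a strictly increasing family of planar sheets indexed by all countable ordinals. Its union is a connected Hausdorff manifold with a Riemannian metric, so it is second countable. This is incompatible with such a family of open subsets.

Let $W$ be a planar sheet on which $T$ is complete, and write $T_s$ for the flow of $T$. For $z\in W$, the map $(s,t,r)\mapsto T_s\phi_t\psi_r(z)$ projects to the map $T_s\pi\phi_t\psi_r(j(z))$ into $M$. By compactness of $N$, the latter is an embedding on a cube of uniform size, and its image contains a ball of uniform radius about $\pi(j(z))$. Hence $W$ is complete for the lifted metric $h$, and $W\to M$ is a covering. Since $W$ is contractible, $M$ is aspherical.

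Finally, fix $z\in W$ and consider the surface
$$\Sigma_\rho=\{\phi_{-t}\psi_r(z):0\leq t\leq\rho,\ 0\leq r\leq1\},\qquad\rho\geq1.$$
It is embedded by (b), and its diameter is $O(\rho)$. Its area grows exponentially with $\rho$, since $\phi_{-t}$ expands $Z$ exponentially and the angle between $d\pi(Y)$ and $d\pi(Z)$ is bounded below. By (c), the flow of $T$ maps $\Sigma_\rho\times[0,1]$ injectively into $W$. Its Jacobian is bounded below, because $T$ is uniformly transverse to lightlike planes. So the universal cover $W$ has exponential volume growth, and $\pi_1(M)$ has exponential growth.
\end{proof}

\section{Examples}

\subsection{The Einstein universe} By Theorem~\ref{thm_ricci}, the metric $-dt^2+g_{\Sph^n}$ on $\Sph^1\times\Sph^n$ is a uniform limit of Markowitz hyperbolic metrics when $n\geq3$. The restriction on $n$ is necessary.

\begin{prop}\label{prop_einstein}
No metric sufficiently $C^0$-close to $-dt^2+g_{\Sph^2}$ on $\Sph^1\times\Sph^2$ is Markowitz hyperbolic.
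\end{prop}

\begin{proof}
Let $g$ be close enough that the spatial speed of its lightlike vectors lies between $\frac12$ and $2$, and suppose that $g$ is Markowitz hyperbolic. By the proof of Lemma~\ref{lem_F}, Equation~\eqref{eq_hill} has a positive solution along each lightlike geodesic. As $m=3$, these geodesics have no conjugate points.

In $\R\times\Sph^2$, parametrize the future lightcone of a point of $\{t=0\}$ as $(t,\theta)\mapsto(t,f(t,\theta))$, and view $(t,\theta)$ as polar coordinates on $\R^2$. Away from its vertex, the cone is immersed with lightlike tangent planes, so $f$ is an immersion and $|dt|\leq2|df|$. Near its vertex, the cone is a graph over $\Sph^2$. Thus $f:\R^2\to\Sph^2$ is a local homeomorphism, and lifts of paths of finite length stay in compact sets. So $f$ is a covering, which is absurd.
\end{proof}

\subsection{Anosov flows} The hypothesis of Theorem~\ref{thm_aspherical} holds for some metric on every closed $3$-manifold with an Anosov vector field $X$. Choose $\sigma$ making $E_1$ and $E_2$ orthogonal. After averaging over a long time as in Fact~\ref{fact_flows}, we have $\ell_1\geq c$ and $\ell_2\leq-c$ for a fixed $c>0$, with $X\ell_i$ as small as we like. The Ricci tensor of \eqref{eq_model} is then diagonal, and \eqref{eq_w0}, applied to the two axes, gives
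$$R_0=-\nu_1^2\big(X\ell_2+\ell_2^2-\ell_1\ell_2\big)-\nu_2^2\big(X\ell_1+\ell_1^2-\ell_1\ell_2\big)<0.$$
This inequality persists if we approximate $\sigma$ by a smooth metric, together with its first two Lie derivatives along $X$. So $R_\eps<0$ for small $\eps$.

\subsection{A globally hyperbolic example} Let $P$ be a closed real hyperbolic $3$-manifold with a fibration $t:P\to\Sph^1$, and let $M=P\times\Sph^2$. Choose a Lorentzian metric on $M$ for which $dt$ is timelike. This condition is $C^0$-open, so it also holds for a nearby metric given by Theorem~\ref{thm_ricci}. By compactness, $|dt|$ is bounded below on causal unit vectors, so $t$ lifts to a Cauchy time function on the universal cover. This cover is a globally hyperbolic spacetime with a cocompact conformal group, and its Markowitz distance is complete and quasi-isometric to $\Hyp^3$. It is a Lorentzian counterpart of the strictly convex divisible domains of \cite{Be}.

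\end{document}
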